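# Failure of the Fractional Diffusion Limit for Transport in Frozen Random Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider linear transport in a stationary random medium in dimension $d\ge2$ whose path-length distribution has a tail of order $s^{-\alpha}$, with $1<\alpha<2$. Lévy walks and non-classical transport predict a displacement of order $t^{1/\alpha}$. We prove that this prediction fails whenever the cross section has a finite moment of some order greater than one. Up to logarithms, the displacement is at most $t^{1/z}$, where $z=\alpha+\frac{(\alpha-1)(2-\alpha)}{d+\alpha-2}$. This exponent is optimal for all $d$ and $\alpha$. We also show that the Poisson model of a Lévy glass has a Brownian limit.

## 1. Introduction

Heavy-tailed free paths are a standard explanation of anomalous transport. They have been invoked for sunlight in cloudy skies [12, 25], for rarefied gases in porous solids [22], and for light in Lévy glasses [4], which are turbid materials containing transparent spheres with power-law radii. In each case the probability of a free path longer than $s$ decays like $s^{-\alpha}$, and successive paths are treated as independent. For $1<\alpha<2$, a particle should then travel a distance $t^{1/\alpha}$ in time $t$.

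Once independence is granted, this conclusion is a theorem. The non-classical transport equation [21] builds independence in, by letting the cross section depend only on the distance from the last collision. Frank and Sun [16] proved that its solutions converge to those of a diffusion equation with the operator $(-\Delta)^{\alpha/2}$. See [14] for recent work on related random flights.

A real medium, however, is frozen: a particle that returns to a place meets the same voids again. Can a frozen medium produce the scaling predicted by its path-length distribution? For the one-dimensional Lévy–Lorentz gas [1] with gaps of finite mean, the limit is Gaussian [7], because every gap is crossed many times. In higher dimensions, simulations have led to differing assessments of how much anomalous scaling survives [3, 9, 19], and to our knowledge there is no rigorous answer. Nearby results might suggest a positive one. At $\alpha=2$ the predicted logarithmic correction does occur in the periodic Lorentz gas [23, 26], and random walks on frozen long-range percolation clusters have stable limits [6, 10].

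We show that the answer is negative in every dimension, with no mixing, isotropy or geometric assumption on the medium. We also determine the largest possible displacement exponent.

Like [16], we integrate along the free flights, take the Fourier transform in space, and estimate the angular average of the resulting symbol. A frozen medium is not translation invariant, so we apply the transform to an energy estimate instead of the equation. The result is a variant of the velocity averaging lemma [17], related to the Fourier bound on periodic free paths in [8]. We combine it with test functions as in Mellet's moment method [24], an inequality of Fefferman–Phong type [15], and a choice of good slices as in Bella and Schäffner [5].

Section 2 states the theorem and Section 3 sets up the process. Section 4 proves the general bound. Section 5 treats a medium that attains it, and then the Lévy glass.

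## 2. Main Result

Let $d\ge2$. Let $dv$ be the uniform probability measure on $\mathbb S^{d-1}$, and write $\langle f\rangle=\int f\,dv$. The inner product and norm of $L^2(\mathbb R^d\times\mathbb S^{d-1})$ are $(\cdot,\cdot)$ and $\|\cdot\|$. The scattering operator is $Kf(v)=\int k(v\cdot v')f(v')\,dv'$, where
$$\int k(v\cdot v')\,dv'=1,\qquad k\ge k_0>0. \tag{2.1}$$
The cross section is a measurable stationary field $\sigma(x,\omega)=\sigma(0,\tau_x\omega)\ge0$, where the shifts $\tau_x$ preserve the law of the medium $\omega$. We assume that
$$\mathbb E\,\sigma(0)^{1+\kappa}<\infty\quad\text{for some }\kappa>0. \tag{2.2}$$

The scaled transport equation, with source $q\in L^2(\mathbb R^d)$ and absorption rate $\theta=\theta(\epsilon)$, is
$$\theta f_\epsilon+\epsilon\,v\cdot\nabla f_\epsilon+\sigma(x/\epsilon)(I-K)f_\epsilon=\theta q. \tag{2.3}$$
The underlying particle $(X_t,V_t)$ moves with $\dot X_t=V_t$. At rate $\sigma(X_t)$ it collides and draws a new velocity from $k$. Unless stated otherwise, $X_0=0$ and $V_0$ is uniform. The symbols $\mathbb P,\mathbb E$ refer to medium and particle together, while $P_{x,v},E_{x,v}$ refer to a particle started at $(x,v)$ in a fixed medium. We put $X_t^*=\sup_{s\le t}|X_s|$.

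The probability of no collision up to time $s$ is
$$\Phi(s)=\mathbb E\Big\langle\exp\Big(-\int_0^s\sigma(rv)\,dr\Big)\Big\rangle .$$
Our tail assumption is
$$\Phi(s)\le Cs^{1-\alpha}\quad\text{for }s\ge1. \tag{2.4}$$
By stationarity, $-\Phi'(s)/\mathbb E\sigma(0)$ is the probability that a flight from a typical collision is longer than $s$. So (2.4) holds if almost every particle collides and the path-length density decays like $s^{-1-\alpha}$, as in [16]. There the choice $\theta=\epsilon^\alpha$ produces the fractional Laplacian.

**Theorem 2.1.** *Let $d\ge2$ and $1<\alpha<2$, assume (2.1), and set*
$$z=\alpha+\frac{(\alpha-1)(2-\alpha)}{d+\alpha-2}\in(\alpha,2).$$

*(a) For every stationary medium satisfying (2.2) and (2.4), almost surely*
$$X_t^*=O\big((t\log^{13}t)^{1/z}\big)\qquad\text{as }t\to\infty .$$
*If $\theta=\epsilon^\gamma$ with $0<\gamma<z$, then $\mathbb E\|f_\epsilon-q\|^2\to0$. In particular, for $\theta=\epsilon^\alpha$ the limit of (2.3) contains no diffusion term.*

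*(b) There is a stationary ergodic medium with $\sigma\in\{0,1\}$ and $\Phi(s)\asymp s^{1-\alpha}$ in which $\log X_t^*/\log t\to1/z$ almost surely.*

*(c) Take a Poisson process of balls $B(x,r)$ with intensity $dx\,\nu(dr)$, where $\nu$ is finite and $\nu([r,\infty))\asymp r^{1-d-\alpha}$ for $r\ge1$. Let $\sigma=0$ in the balls and $\sigma=1$ elsewhere, and let $k\equiv1$. Then $\Phi(s)\asymp s^{1-\alpha}$. Under $\mathbb P(\,\cdot\mid\sigma(0)=1)$, the process $\epsilon X_{t/\epsilon^2}$ converges in law to a Brownian motion with covariance $DI$, where $0<D<\infty$.*

We will use the number $\beta=\frac{d-1}{d+\alpha-2}\in(0,1)$, which satisfies
$$\beta(\alpha-1)=(1-\beta)(d-1),\qquad z=2-\beta(2-\alpha)=d+1-\beta d. \tag{2.5}$$

## 3. Well-posedness

The following facts are standard. The last one reduces the analysis to bounded cross sections.

**Lemma 3.1.** *(i) For a fixed bounded $\sigma$, the particle preserves $dx\,dv$. Its generator is $\mathcal L=v\cdot\nabla-\sigma(I-K)$, with domain $\{f\in L^2:v\cdot\nabla f\in L^2\}$, and for $\lambda>0$*
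$$((\lambda-\mathcal L)f,f)\ge\lambda\|f\|^2+k_0\|\sqrt\sigma\,(f-\langle f\rangle)\|^2. \tag{3.1}$$

*(ii) For a bounded stationary $\sigma$, the process $(\tau_{X_t}\omega,V_t)$ is stationary.*

*(iii) Under (2.2) the particle is defined for all times. It can be coupled to the particle for $\sigma\wedge M$ so that they agree up to time $t$ with probability at least $1-CtM^{-\kappa}$.*

*Proof.* (i) The operator $\mathcal L$ is a bounded perturbation of the skew-adjoint operator $v\cdot\nabla$. The Duhamel series identifies its semigroup with that of the particle. Both the free flow and $K$ preserve the measure. The operator $K-k_0\langle\cdot\rangle$ has a nonnegative symmetric kernel of mass $1-k_0$, hence norm at most $1-k_0$. This gives (3.1).

(ii) Let $F\ge0$ and $J=[0,1)^d$. Split according to the integer translate of $J$ that contains $X_t$, and shift it back to $J$. By stationarity and (i),
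$$\mathbb EF(\tau_{X_t}\omega,V_t)=\mathbb E\int_{\mathbb R^d}\big\langle E_{x,v}[F(\tau_{X_t}\omega,V_t);X_t\in J]\big\rangle dx=\mathbb E\langle F\rangle .$$

(iii) Run both particles together until a clock of rate $(\sigma-M)_+$ rings along the truncated path. By (ii), this happens before time $t$ with probability at most $t\,\mathbb E(\sigma(0)-M)_+\le CtM^{-\kappa}$. Letting $M\to\infty$ excludes explosion. ∎

The solution of (2.3) is
$$f_\epsilon(x,v)=E_{x/\epsilon,-v}\,q(\epsilon X_T), \tag{3.2}$$
where $T$ is an independent exponential time of mean $1/\theta$. For unbounded $\sigma$ we take (3.2) as the definition.

## 4. Passing to the Limit

Until the proof of Theorem 2.1(a), the cross section is fixed, with $0\le\sigma\le M$ and $M\ge1$. Constants depend only on $d$ and $k_0$. For $0<\lambda\le1$ put
$$\sigma_\lambda=\sigma+\lambda,\qquad\Lambda=\log(2+M/\lambda).$$

Given a bounded, compactly supported $\rho(x,v)$, we integrate along free flights in both directions:
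$$j_\pm(x,v)=\int_0^\infty\exp\Big(-\int_0^s\sigma_\lambda(x\mp rv)\,dr\Big)\rho(x\mp sv,v)\,ds .$$
These functions decay exponentially in $x$ and solve $\pm v\cdot\nabla j_\pm+\sigma_\lambda j_\pm=\rho$. Hence $j=(j_++j_-)/2$ and $h=(j_--j_+)/2$ satisfy
$$v\cdot\nabla j=\sigma_\lambda h,\qquad v\cdot\nabla h=\sigma_\lambda j-\rho. \tag{4.1}$$
An integration by parts gives
$$\mathcal Q_\lambda(\rho):=(\rho,j)=\|\sqrt{\sigma_\lambda}\,j\|^2+\|\sqrt{\sigma_\lambda}\,h\|^2. \tag{4.2}$$
The kernel of this quadratic form is positive and decreasing in $\lambda$. Therefore
$$\mathcal Q_{\lambda'}(\rho)\le\mathcal Q_\lambda(1_E)\qquad\text{if }\lambda'\ge\lambda\text{ and }|\rho(x,v)|\le1_E(x). \tag{4.3}$$

We first show that $\mathcal Q_\lambda$ controls the motion.

**Lemma 4.1.** *Let $u(x)$ be Lipschitz with compact support, and suppose $|\nabla u|\le1_E$ for a bounded set $E$. For $t=2^n$,*
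$$\int\Big\langle E_{x,v}\max_{s\in\{0,1,\dots,t\}}|u(X_s)-u(x)|^2\Big\rangle dx\le C(n+1)^2\,t\,\mathcal Q_{1/t}(1_E).$$

*Proof.* Put $m(s)=\int\langle E_{x,v}|u(X_s)-u(x)|^2\rangle dx$, $\rho=v\cdot\nabla u$ and $g=\lambda(\lambda-\mathcal L)^{-1}u-u$. Then $(\lambda-\mathcal L)g=\rho$. Pairing this equation with $u$ gives $\lambda(g,u)=-(g,\rho)$. By invariance of the measure,
$$\lambda\int_0^\infty e^{-\lambda r}m(r)\,dr=-2(u,g)=\frac2\lambda(\rho,g). \tag{4.4}$$
With $g^\circ=g-\langle g\rangle$, inequality (3.1) reads $(\rho,g)\ge\lambda\|g\|^2+k_0\|\sqrt\sigma g^\circ\|^2$.

Since $\rho$ is odd in $v$, the function $j$ is odd and $h$ is even. In particular $\langle j\rangle=0$ and $(h,\rho)=0$. Using (4.1) and $v\cdot\nabla g=\lambda g+\sigma(I-K)g^\circ-\rho$, we obtain
$$(\rho,g)=(\sigma_\lambda j,g)+(h,v\cdot\nabla g)=\lambda(j+h,g)+(\sigma j,g^\circ)+(\sigma h,(I-K)g^\circ).$$
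The right side is at most $C\mathcal Q_\lambda(\rho)^{1/2}(\rho,g)^{1/2}$. Hence $(\rho,g)\le C\mathcal Q_\lambda(\rho)$.

Invariance also gives $m(s)\le2m(r)+2m(s-r)$, so $m(s)\le\frac4s\int_0^sm$. Taking $\lambda=1/s$ in (4.4) and using (4.3), we find
$$m(s)\le Cs\,\mathcal Q_{1/t}(1_E)\qquad\text{for }1\le s\le t .$$

Every interval $[0,s]$ with integer $s\le t$ is a union of dyadic intervals of distinct lengths $2^i$, $0\le i\le n$. For each $i$, bound the largest squared increment of $u(X)$ by the sum of all $t2^{-i}$ squared increments. The integral of this sum is $t2^{-i}m(2^i)$. The triangle inequality over $i$ completes the proof. ∎

Now take $\rho=1_E$, so that $j\ge0$. Write $b=\langle j\rangle$ and $\mathcal Q=\mathcal Q_\lambda(1_E)$. By (4.2),
$$\mathcal Q=\int_Eb\,dx,\qquad\int\sigma_\lambda b^2\,dx\le\mathcal Q. \tag{4.5}$$
The next lemma says that $b$ has half a derivative up to logarithms, whatever the medium is.

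**Lemma 4.2.** *If $a\ge1/(2M)$ and $|y|\le a$, then $\|b(\cdot+y)-b\|^2\le Ca\Lambda^2\mathcal Q$.*

*Proof.* For $a>1/\lambda$ this follows from (4.5), so let $a\le1/\lambda$. Since $j\ge0$, equation (4.1) gives
$$|j(x+sv,v)-j(x,v)|^2\le|j^2(x+sv,v)-j^2(x,v)|\le\int_0^s\big[\sigma_\lambda(j^2+h^2)\big](x+rv,v)\,dr .$$
Let $\Delta(s)$ be the integral of the left side over $x$ and $v$. Then $\Delta(s)\le s\mathcal Q$, and also $\Delta(s)\le4\|j\|^2\le4\mathcal Q/\lambda$. Hence $\int_a^\infty\Delta(s)s^{-2}ds\le C\Lambda\mathcal Q$.

We take the Fourier transform in $x$. A change of variable shows that
$$\int_a^\infty|e^{is\eta}-1|^2s^{-2}\,ds\ge c\min(|\eta|,1/a).$$
With $\mu(\eta)=\lambda+\min(|\eta|,1/a)$, Plancherel's identity therefore yields
$$\int\big\langle\mu(v\cdot\xi)\,|\hat j(\xi,v)|^2\big\rangle d\xi\le C\Lambda\mathcal Q. \tag{4.6}$$

The set $\{v:|v\cdot\xi|\le\eta\}$ has measure at most $C\eta/|\xi|$. Splitting the range $\lambda\le|v\cdot\xi|\le1/a$ into at most $C\Lambda$ dyadic parts, we get
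$$\langle1/\mu(v\cdot\xi)\rangle\le a+C\Lambda/|\xi| .$$
Moreover $|e^{iy\cdot\xi}-1|^2\le\min(4,2a|\xi|)$. By the Cauchy–Schwarz inequality in $v$,
$$|e^{iy\cdot\xi}-1|^2\,|\hat b(\xi)|^2\le Ca\Lambda\,\big\langle\mu(v\cdot\xi)|\hat j(\xi,v)|^2\big\rangle .$$
Integrate in $\xi$ and use (4.6). ∎

We use the lemma in the following form. Partition $\mathbb R^d$ into parallel lines or hyperplanes, and tile each of them by a grid of side $a\ge1/(2M)$. Let $b_a$ be the function obtained by averaging $b$ over each tile. By Jensen's inequality,
$$\|b-b_a\|^2\le Ca\Lambda^2\mathcal Q. \tag{4.7}$$

For $R\ge1$, call a set $F$ *$R$-thin* if one of the following holds:

1. There is a unit vector $v_0$ such that $\int_0^R\sigma(x+sv_0)\,ds\ge1$ for all $x\in F$.
2. There is a coordinate $i$ such that every section $F\cap\{x_i=\text{const}\}$ has $(d-1)$-dimensional measure at most $R^{d-1}$.

The first condition involves a single direction. The following key estimate shows that it nevertheless limits the transport in all directions.

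**Proposition 4.3.** *If $E=E_1\cup\dots\cup E_m$ is bounded and each $E_i$ is $R_i$-thin, then*
$$\mathcal Q_\lambda(1_E)\le C\Lambda^4\,m\sum_{i=1}^mR_i|E_i| .$$

*Proof.* It suffices to show that every $R$-thin set $F$ satisfies
$$\int_Fb^2\le CR\Lambda^4\mathcal Q. \tag{4.8}$$
Indeed, (4.5) then gives $\mathcal Q\le\sum_i(CR_i\Lambda^4\mathcal Q|E_i|)^{1/2}$, and the claim follows. By (4.5) we may assume $R\le1/\lambda$.

*Case 1.* Tile the lines parallel to $v_0$ by nested intervals of lengths $a_n=2^{-n}R$, $0\le n\le N$, where $1/(2M)<a_N\le1/M$. Then $N\le C\Lambda$. Call a tile $J$ of length $R$ *heavy* if $\int_J\sigma\ge1/2$.

On a heavy tile, write the constant $b_R$ as
$$b_R=b+(b_{a_N}-b)+\sum_{n<N}(b_{a_n}-b_{a_{n+1}}).$$
Square this identity and average it against the probability measure $\sigma\,ds/\int_J\sigma$. The $n$th difference is constant on intervals of length $a_{n+1}$, which bounds its supremum in terms of its $L^2$ norm. Thus
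$$\frac1R\int_Jb_R^2\le C\int_J\sigma b^2+CM\int_J|b-b_{a_N}|^2+CN\sum_{n<N}\frac1{a_{n+1}}\int_J|b_{a_n}-b_{a_{n+1}}|^2 .$$
Let $H$ be the union of the heavy tiles. Sum over these tiles and integrate over the lines. By (4.5) and (4.7), $\int_Hb_R^2\le CR\Lambda^4\mathcal Q$. By (4.7) the same bound holds for $\int_Hb^2$.

For $x\in F$, the segment from $x$ to $x+Rv_0$ lies in two consecutive tiles, and one of them is heavy. Hence $F\subset H\cup(H-Rv_0)$, and Lemma 4.2 gives (4.8).

*Case 2.* Tile the hyperplanes $\{x_i=\text{const}\}$ by nested cubes of sides $a_n=2^nR$. Let $N\le C\Lambda$ be the first index with $a_N\ge1/\lambda$, and write
$$b=(b-b_{a_0})+\sum_{n<N}(b_{a_n}-b_{a_{n+1}})+b_{a_N}.$$
The set $F$ fills at most a fraction $2^{-n(d-1)}\le2^{-n}$ of any tile of side $a_n$. So a function $g$ that is constant on these tiles satisfies $\int_Fg^2\le2^{-n}\|g\|^2$. By (4.7) and $\|b\|^2\le\mathcal Q/\lambda$, each of the $N+2$ terms has squared $L^2(F)$ norm at most $CR\Lambda^2\mathcal Q$. This gives (4.8). ∎

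We can now treat a general stationary medium.

*Proof of Theorem 2.1(a).* Constants may now depend on $\alpha$ and on the law of the medium. Let $t=2^n$ be large, and put
$$L=(t\log^{13}t)^{1/z},\qquad\Gamma=\log^2t,\qquad M=t^{3/\kappa},\qquad\lambda=1/t .$$
By Lemma 3.1(iii), replacing $\sigma$ by $\sigma\wedge M$ changes the probability of any event up to time $t$ by at most $Ct^{-2}$. In particular (2.4) remains true for $1\le s\le t$. We make this replacement, and note that $\Lambda\le C\log t$.

Let $W$ be a power of two with $W\asymp L^\beta$. Then $W\le t$, and by (2.5)
$$L^dW^{1-\alpha}\asymp LW^{d-1},\qquad L^dW^{2-\alpha}\asymp LW^d\asymp L^{d+2-z}. \tag{4.9}$$

*Decomposition of the medium.* For each $R=1,2,4,\dots,W$, assumption (2.4) provides a deterministic direction $v_R$ such that the set
$$O_R=\Big\{x:\int_0^R\sigma(x+sv_R)\,ds\ge1\Big\}$$
satisfies $\mathbb P(x\notin O_R)\le CR^{1-\alpha}$. Put $F_1=O_1$, $F_R=O_R\setminus O_{R/2}$ for $R\ge2$, and $Z=\mathbb R^d\setminus O_W$. These sets cover $\mathbb R^d$, and $F_R$ is $R$-thin.

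Let $B=[-2L,2L]^d$. By Markov's inequality and (4.9), with probability at least $1-C/\Gamma$,
$$\sum_RR\,|F_R\cap B|\le\Gamma L^{d+2-z},\qquad|Z\cap B|\le\Gamma LW^{d-1}. \tag{4.10}$$

*The test function.* Fix a medium satisfying (4.10). Let $G$ be the set of $r\in[L,2L]$ for which $Z\cap\partial[-r,r]^d$ has $(d-1)$-dimensional measure at most $2\Gamma W^{d-1}$. Then $|G|\ge L/2$. Define
$$u(x)=\big|G\cap[\,|x|_\infty,\infty)\big|,\qquad E=\{x:|x|_\infty\in G\}.$$
We have $|\nabla u|\le1_E$ almost everywhere, $u\ge L/2$ on $[-L,L]^d$, and $u=0$ outside $B$.

Split $E\cap Z$ according to the coordinate that attains $|x|_\infty$. Each of the $d$ pieces is $2\Gamma W$-thin, by the second condition. Together with the sets $E\cap F_R$, we have at most $C\log t$ thin sets whose union is $E$. Proposition 4.3, (4.9) and (4.10) give
$$\mathcal Q_{1/t}(1_E)\le C\Gamma^2(\log t)^5L^{d+2-z}.$$

*Conclusion.* Suppose that a particle starts in $[-L,L]^d$ and moves farther than $4\sqrt d\,L$ by time $t$. At some integer time it is outside $B$, and $u$ has changed by at least $L/2$. By stationarity we may average over the starting point. Lemma 4.1 then gives
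$$\mathbb P(X_t^*>4\sqrt d\,L)\le Ct^{-2}+\frac C\Gamma+C\Gamma^2(\log t)^7\,\frac t{L^z}\le\frac C{\log^2t}.$$
This is summable over $t=2^n$. The Borel–Cantelli lemma and the monotonicity of $X_t^*$ prove the almost sure bound.

If $\theta=\epsilon^\gamma$ with $\gamma<z$, it follows that $\epsilon X_T\to0$ in probability. By (3.2), Jensen's inequality and stationarity,
$$\mathbb E\|f_\epsilon-q\|^2\le\mathbb E\|q(\cdot+\epsilon X_T)-q\|^2\to0 .\qquad∎$$

*Remark 4.4.* The scale $W$ has a simple meaning. Voids of width $w$ fill at most a fraction of order $w^{1-\alpha}$ of space. This is enough to build a channel across a box of side $L$ only if $w\lesssim W$. The next section shows that such channels are the fastest arrangement.

## 5. Two Examples

### 5.1. A foam that attains the bound

We use a randomly shifted hierarchy, a familiar device for random conductances (see, for example, [2]). Let $\mathcal G_n$, $n\ge0$, be nested grids of half-open cubes of side $2^n$. Choose their position according to Haar measure on the inverse limit of the tori $\mathbb R^d/2^n\mathbb Z^d$. Translations have dense image in this compact group, so they act ergodically.

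Put $w_n=2^{\lfloor\beta n\rfloor}$. For every cube $a+[0,2^n)^d$ of $\mathcal G_n$, we call the cubes
$$a+mw_ne_i+[0,w_n)^d,\qquad1\le i\le d,\quad0\le m<2^n/w_n,$$
*links of level $n$*. Any two links are nested or disjoint, and the links of level $0$ are the cubes of $\mathcal G_0$.

By (2.5), the origin lies in a link of level $n$ with probability of order $(w_n/2^n)^{d-1}\asymp w_n^{1-\alpha}$. This is summable, so almost surely the maximal links tile $\mathbb R^d$. We call them *cells*. Then
$$\mathbb P(\text{the cell of the origin has side at least }s)\asymp s^{1-\alpha}\qquad(s\ge1). \tag{5.1}$$
The *wall* of a cell consists of its points at distance less than $1$ from its boundary. Set $\sigma=1$ in the walls and $\sigma=0$ elsewhere.

**Lemma 5.1.** *This medium satisfies $\Phi(s)\asymp s^{1-\alpha}$.*

*Proof.* A particle that starts in the middle half of a link of side at least $4(s+1)$ has no collision before time $s$. This gives the lower bound.

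For the upper bound, suppose $\int_0^s\sigma(rv)\,dr\le y$ with $1\le y\le s/2$. The void intervals on this segment are separated by lengths at least $2$. So there are at most $2y$ of them, and their total length is at least $s/2$. Hence at least a quarter of the segment lies in cells of diameter at least $s/(8y)$. By Markov's inequality and (5.1), this has probability at most $C(y/s)^{\alpha-1}$. The same bound is trivial for $y>s/2$. Integrating the distribution function against $e^{-y}dy$ gives the claim. ∎

The rows of links produce a Poincaré inequality with the exponent $z$. We write $u_S$ for the mean of $u$ over $S$.

**Lemma 5.2.** *Let $P\in\mathcal G_N$ be a union of cells, let $\ell=2^N$, and let $\lambda\le1/\ell$. There is a set $Y\subset P$, depending only on $P$ and the medium, with the following property. For every $f$ in the domain of $\mathcal L$, the average $u=\langle f\rangle$ satisfies*
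$$\int_P\sigma|u-u_Y|^2\le C\ell^z\int_P\langle\phi\rangle,\qquad\phi=\sigma|f-u|^2+\frac{|v\cdot\nabla f|^2}{\sigma_\lambda}.$$

*Proof. Step 1: sets that see each other.* Let $A\subset P$ be a box of diameter at most $Cw$, with $1\le w\le\ell$. Let $S,S'\subset A\cap\{\sigma=1\}$ with $|S'|\ge cw^{d-1}$. Suppose that $\int\sigma\le C$ on every segment from $S$ to $S'$. We claim that
$$\int_S|u-u_{S'}|^2\le C\int_A\langle\phi\rangle. \tag{5.2}$$

Since $\lambda w\le1$, we also have $\int\sigma_\lambda\le C$ on these segments. For $x\in S$, $y\in S'$ and $v=(y-x)/|y-x|$, the Cauchy–Schwarz inequality gives
$$|u(x)-u(y)|^2\le C\Big(\phi(x,v)+\phi(y,v)+\int_{[x,y]}\phi(\cdot,v)\Big).$$
Parametrize $(x,y)$ by an oriented line and two positions on it. The Jacobian is a constant times $|x-y|^{d-1}\le Cw^{d-1}$. By the hypothesis on segments, a line that meets both $S$ and $S'$ meets each in a set of bounded length. Hence
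$$\int_S\int_{S'}|u(x)-u(y)|^2\,dy\,dx\le Cw^{d-1}\int_A\langle\phi\rangle,$$
and Jensen's inequality gives (5.2).

*Step 2: one cell.* Let $A$ be a cell of side $w\ge8$. Its wall is the union of $2d$ layers, one along each face. The *centre* of a layer is its part at distance at least $w/4$ from all other faces.

Suppose that, for each face, one endpoint of a segment in $A$ is at distance at least $w/4$ from that face. Then the segment spends a length at most $8\sqrt d$ in each layer. So (5.2) applies when $S$ is a layer and $S'$ is the centre of the opposite layer. It also applies when $S$ and $S'$ are two different centres. Fix one centre $Y_A$. The triangle inequality gives
$$\int_A\sigma|u-u_{Y_A}|^2\le C\int_A\langle\phi\rangle. \tag{5.3}$$
For $w\le4$, let $Y_A$ be the whole wall. Then (5.3) follows directly from (5.2).

*Step 3: neighbouring cells.* Put $U=u_{Y_A}$ on each cell $A\subset P$, and let $\mathcal J=\int_P\langle\phi\rangle$. Write $I\sim I'$ for cubes of $\mathcal G_0$ that share a face. If they lie in different cells, then both lie in the walls, and (5.2) applies to them with $w=1$. Together with (5.3), this gives
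$$\sum_{I\sim I'\text{ in }P}|U(I)-U(I')|^2\le C\mathcal J. \tag{5.4}$$

*Step 4: the hierarchy.* Let $U_n(x)$ be the value of $U$ at the lower corner of the cube of $\mathcal G_n$ that contains $x$. Then $U_0=U$, and $U_N=u_Y$ for one of the sets $Y=Y_A$.

Two neighbouring lower corners $a$ and $a+2^ne_i$ in $P$ are joined by a row of links of level $n$, and $U$ is constant on each link. The row has $2^n/w_n$ interfaces, each made of $w_n^{d-1}$ pairs $I\sim I'$. By the Cauchy–Schwarz inequality,
$$|U(a+2^ne_i)-U(a)|^2\le\frac{2^n}{w_n^d}\sum_{\text{these pairs}}|U(I)-U(I')|^2 .$$
For fixed $n$, no pair belongs to two rows. The lower corner of a cube of $\mathcal G_n$ is at most $d$ rows away from that of its parent. So (5.4) and (2.5) give
$$\int_P|U_n-U_{n+1}|^2\le C2^{n(d+1)}w_n^{-d}\mathcal J\le C2^{nz}\mathcal J .$$
Sum the square roots over $n<N$ and use (5.3). ∎

*Proof of Theorem 2.1(b).* Part (a) and Lemma 5.1 give the upper bound. For the lower bound, let $R\le\ell=2^N\le t$ be powers of two. Put $\lambda=1/t$, and let $T$ be an independent exponential time of mean $t$.

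Let $P\in\mathcal G_N$ contain the origin. By (5.1), it is a union of cells with probability at least $1-C\ell^{1-\alpha}$. On this event, divide $P$ into cubes $P_i$ of side $R$. Let $q_i$ be the indicator of the concentric cube of side $3R$, and put
$$f_i=\lambda(\lambda-\mathcal L)^{-1}q_i,\qquad u_i=\langle f_i\rangle .$$
By (3.1), $\|f_i\|\le\|q_i\|$ and $\|\sqrt\sigma(f_i-u_i)\|^2\le C\lambda R^d$. The equation for $f_i$ gives
$$\frac{|v\cdot\nabla f_i|^2}{\sigma_\lambda}\le\sigma|(I-K)(f_i-u_i)|^2+\lambda|f_i-q_i|^2 .$$
Lemma 5.2 therefore yields $\int_P\sigma|u_i-(u_i)_Y|^2\le C\lambda\ell^zR^d$. Since $\sum_iu_i\le3^d$, we obtain
$$\int_P\sigma(x)\big\langle P_{x,v}(|X_T-x|\le R)\big\rangle dx\le\sum_i\int_{P_i}\sigma u_i\le3^dR^d+C\ell^d(\lambda\ell^z)^{1/2}.$$

Given the medium as seen from the corner of $P$, the origin is uniformly distributed in $P$. Also $T\le t$ with probability $1-1/e$. Dividing by $\ell^d$ and taking expectations, we get
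$$\mathbb P(\sigma(0)=1,\ X_t^*\le R)\le C\big[(R/\ell)^d+(\ell^z/t)^{1/2}+\ell^{1-\alpha}\big].$$
Take $\ell\asymp t^{1/z-\delta}$ and $R\asymp t^{1/z-2\delta}$ with small $\delta>0$. The right side is then summable over $t=2^n$. Hence $\liminf\log X_t^*/\log t\ge1/z$ almost surely on $\{\sigma(0)=1\}$.

This lower limit is unchanged by a time shift, and almost surely the particle lies in a wall at some rational time. Lemma 3.1(ii) therefore removes the condition $\sigma(0)=1$. ∎

### 5.2. The Lévy glass

We now take the medium of Theorem 2.1(c), with closed balls. Since $\int r^d\nu(dr)<\infty$, the balls are locally finite and $p=\mathbb E\sigma(0)>0$.

The flights have infinite variance. We will remove it by a change of coordinates that collapses each large ball to a point. The proof combines a greedy path estimate, as in [18], with an average of first-passage distances, as in [11].

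Call a ball *large* if its radius is at least $R_0$. Let $\operatorname{dist}(x,y)$ be the infimum, over polygonal paths from $x$ to $y$, of the length spent outside the large balls.

**Lemma 5.3.** *If $R_0$ is a sufficiently large power of two, there is a random map $\chi:\mathbb R^d\to\mathbb R^d$ such that, for all $x,y$, almost surely*
$$\chi(x+y,\omega)-\chi(y,\omega)=\chi(x,\tau_y\omega),\qquad|\chi(x)-\chi(y)|\le C\operatorname{dist}(x,y).$$
*Moreover $\mathbb E\chi(x)=x$, and almost surely $\chi(x)=x+o(|x|)$ as $|x|\to\infty$.*

*Proof. Step 1.* We claim that, with probability tending to $1$ as $n\to\infty$, the large balls met by any curve of length $n$ from the origin have total diameter at most $n/2$.

For small $\eta>0$, the expected number of balls of radius above $n^{1-\eta}$ that meet $B(0,n)$ tends to zero. So it suffices to consider radii in $[R,2R)$ for dyadic $R\in[R_0,n^{1-\eta}]$.

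Use a grid of side $s_R=R^{1+(\alpha-1)/d}$. Each grid cube contains a Poisson number of centres of such balls, with bounded mean. The centres of the balls met by the curve lie in a connected family of at most $m=C(1+n/s_R)$ cubes containing the origin. There are at most $e^{Cm}$ such families. By the exponential Markov inequality, for a large constant $C'$ none of them contains more than $C'm+\log n$ centres, except with probability $1/n$. Summing over $R$, the total diameter is at most
$$CnR_0^{-(\alpha-1)/d}+Cn^{1-\eta}\log n .$$
This proves the claim if $R_0$ is large.

Now take a path from $0$ to $\{y_1\ge n\}$. Follow it, and whenever it meets a new large ball, go along a chord to its last point in that ball. The new path consists of old pieces outside the large balls and of chords of distinct large balls. Applying the claim to its initial part of length $n$, we find
$$\mathbb P\big(\operatorname{dist}(0,\{y_1\ge n\})\ge n/2\big)\to1. \tag{5.5}$$

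*Step 2.* Put $D_a(x)=\operatorname{dist}(x,\{y_1\ge a\})$, $g(a)=\mathbb ED_a(0)$, and
$$u_n(x)=\frac1n\int_0^n\big(D_a(0)-D_a(x)\big)\,da .$$
Then $|u_n(x)-u_n(y)|\le\operatorname{dist}(x,y)\le|x-y|$. The function $g$ is $1$-Lipschitz and vanishes for $a\le0$. Shifting the variable $a$ gives
$$u_n(x+y,\omega)-u_n(y,\omega)=u_n(x,\tau_y\omega)+O(|x||y|/n),$$
$$\mathbb Eu_n(x)=x_1\,g(n)/n+O(|x|^2/n).$$

By (5.5), $\liminf g(n)/n\ge1/2$. Choose a subsequence along which $g(n)/n$ converges and $u_n(x)$ converges weakly in $L^2$ for every rational $x$, hence for every $x$. The Lipschitz bounds pass to the limit. Take the continuous version of the limit and divide it by $\lim g(n)/n$. This defines $\chi_1$, and the other components are obtained in the same way.

Every nontrivial shift of the Poisson process is ergodic. Hence $\chi(nx)/n\to x$ almost surely for all rational $x$. With the Lipschitz bound this gives $\chi(x)=x+o(|x|)$. ∎

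We use the following theorem of Kipnis and Varadhan [20] and of De Masi, Ferrari, Goldstein and Wick [13].

*Let $(\eta_n)$ be a stationary, ergodic, reversible Markov chain. Let $\xi(\eta,\eta')=-\xi(\eta',\eta)$ take values in $\mathbb R^d$, with $\mathbb E|\xi(\eta_0,\eta_1)|^2<\infty$. Then $n^{-1/2}\sum_{i<nt}\xi(\eta_i,\eta_{i+1})$ converges in law, in Skorokhod space, to a centred Brownian motion. Its variance in the direction $e$ is*
$$\inf_{g\in L^2}\mathbb E\big(e\cdot\xi(\eta_0,\eta_1)+g(\eta_1)-g(\eta_0)\big)^2. \tag{5.6}$$

*Proof of Theorem 2.1(c). The tail.* With probability at least $cs^{1-\alpha}$, a single ball contains $B(0,s)$. This gives the lower bound on $\Phi$. The covariance of $\sigma(0)$ and $\sigma(x)$ is at most the mean number of balls containing both points, which is $O((1+|x|)^{1-\alpha})$. So $\int_0^s\sigma(rv)\,dr$ has mean $ps$ and variance $O(s^{3-\alpha})$. Chebyshev's inequality gives the upper bound.

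*The collision chain.* Write $\mathbb P_0=\mathbb P(\,\cdot\mid\sigma(0)=1)$. Let $Y_0=0$, let $Y_1,Y_2,\dots$ be the collision points, and put $\eta_n=\tau_{Y_n}\omega$. Under $\mathbb P_0$, the pair $(\omega,Y_1)$ has a density with respect to $\mathbb P(d\omega)\,dy$ proportional to
$$\sigma(0)\,\sigma(y)\,|y|^{1-d}\exp\Big(-\int_{[0,y]}\sigma\Big).$$
This is invariant under $(\omega,y)\mapsto(\tau_y\omega,-y)$, so the chain $(\eta_n)$ is stationary and reversible.

The density is positive whenever $\sigma(0)=\sigma(y)=1$. An invariant function of the chain therefore takes the same value at $\tau_x\omega$ for almost all $x\in\{\sigma=1\}$. Since the medium is ergodic, so is the chain.

The medium has no periods, so $(\eta_0,\eta_1)$ determines $Y_1$. Put $\xi=\chi(Y_1)$. By Lemma 5.3 this function is antisymmetric, and its partial sums are $\chi(Y_n)$.

*Square integrability.* We have $|\xi|\le C\zeta$, where $\zeta$ is the length of the first flight outside the large balls. Work under $\mathbb P$, and condition on $V_0$ and the large balls. If $\zeta>m$, there is no collision on the first $m$ units of the ray outside these balls.

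Cut the ray into intervals of length $2R_0$, and keep either the even or the odd ones. In this way we retain pieces $J_i$ of those $m$ units with $\sum_i|J_i|\ge m/2$. No small ball meets two pieces. So the variables $\int_{J_i}\sigma$ are independent, bounded by $2R_0$, and of mean at least $p|J_i|$. It follows that $\mathbb P(\zeta>m)\le e^{-cm}$, and hence $\mathbb E_0|\xi|^2<\infty$.

*Nondegeneracy.* Almost surely $\int_0^\infty\sigma(-sv)\exp\big(-\int_0^s\sigma(-rv)\,dr\big)ds=1$. By stationarity, every bounded $F$ therefore satisfies
$$\mathbb E_0\int_0^{|Y_1|}F(\tau_{sV_0}\omega,V_0)\,ds=p^{-1}\,\mathbb E\langle F\rangle. \tag{5.7}$$
The derivative $\partial_v\chi$ is bounded and stationary, with mean $v$. For a unit vector $e$, take $F=(e\cdot\partial_v\chi(0))(e\cdot v)$. This gives
$$\mathbb E_0[(e\cdot\xi)(e\cdot V_0)]=\frac1{dp}.$$
By reversibility and the independence of $V_0$ and $\eta_0$,
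$$\mathbb E_0[(g(\eta_1)-g(\eta_0))\,e\cdot V_0]=-2\,\mathbb E_0[g(\eta_0)\,e\cdot V_0]=0 .$$
The Cauchy–Schwarz inequality shows that (5.6) is at least $1/(dp^2)$.

*Conclusion.* The process $n^{-1/2}\chi(Y_{\lfloor nt\rfloor})$ thus converges to a nondegenerate Brownian motion. Since $\chi(x)=x+o(|x|)$, the process $n^{-1/2}Y_{\lfloor nt\rfloor}$ has the same limit. The limit is continuous, so the longest of the first $n$ flights is $o(\sqrt n)$ in probability.

By (5.7) with $F=1$ and the ergodic theorem, the $n$th collision occurs at time $n/p+o(n)$. A time change gives the convergence of $\epsilon X_{t/\epsilon^2}$. The covariance is a multiple of the identity by rotation invariance. ∎

## 6. Concluding Remarks and Future Work

The path-length tail of a frozen medium does not determine its transport exponent. The two media of Section 5 have tails of the same order, but their displacement exponents are $1/z$ and $1/2$. Both are smaller than the value $1/\alpha$ obtained from independent flights. The fractional limit of [16] therefore depends essentially on the renewal of the medium at each collision. Our statements concern long times in infinite media, and they do not exclude anomalous behaviour over a finite range of scales in an experiment.

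Several questions remain open. Assumption (2.2) enters only through the logarithm of the truncation level $M$, and we do not know whether $\mathbb E\sigma(0)<\infty$ would suffice. Theorem 2.1 excludes a fractional limit of every order below $z$, but not one of order in $[z,2)$. We have not identified the scaling limit of the foam, or the best power of the logarithm in part (a). Finally, it would be natural to extend Proposition 4.3 to Knudsen flow with diffusely reflecting walls, the setting of [22].
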